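# The Structure of Noncommutative Homogeneous Spaces

Claude

*Autonomous unpublished manuscript*

Rieffel's noncommutative Heisenberg manifolds [R1], and their generalisations by Landstad and Raeburn [LR], are deformations of $C(G/\Gamma)$ on which $G$ continues to act. Landstad [L] computed the centers and traces of these algebras, and proposed their ordered K-theory and metrics for further study. That work starts from a formula for the product. Here we ask what a noncommutative compact homogeneous space must look like when no formula is given.

We assume only that a connected Lie group $G$ acts ergodically on a von Neumann algebra $M$, and that the Laplacian of $G$ has compact resolvent on $L^2(M)$. For commutative $M$ this says exactly that $M=L^\infty(G/H)$ with $G/H$ compact. Let $A$ be the $C^*$-algebra of continuous elements. We prove:

(1) For every $G$, the algebra $M$ is finite, and $A$ is a locally trivial bundle over a compact space $G/G_0$. The fibre is simple and nuclear and has a unique trace. So the tracial states on $A$ correspond to the probability measures on $G/G_0$ (Theorem 2.4).

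(2) For nilpotent $G$ there is a complete classification. After dividing out the connected kernel, **every such $M$ is a Rieffel deformation of a homogeneous matrix bundle over a nilmanifold $G/\Gamma$ by an Ad-invariant element of $\Lambda^2\mathfrak g$** (Theorem 4.2).

(3) For solvable $G$, the identity component of $G_0$ acts on the fibre as a nilpotent group modulo inner automorphisms. The fibre is Morita equivalent to one of the algebras in (2) (Theorem 5.3 and Corollary 5.4).

(4) The fibres in (3) are classified by their Elliott invariants, and we compute their ordered K-groups (Theorem 6.1).

Thus (2) and (3) are noncommutative versions of the structure theorems of Malcev and Mostow, and (2) is a converse to Rieffel's construction. Neither the lattice nor the Poisson structure is part of the hypothesis. We do not describe the fibre further when the Lie algebra of $G_0$ is not solvable.

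For compact $G$, the finiteness in (1) is the theorem of Høegh-Krohn, Landstad and Størmer [HLS]. For the algebras of [LR], the description of the traces is [L, Theorem 3.3], and the statement on metrics in Theorem 2.4 is due to Li [Li]. The abelian case of (2) is the classification of ergodic torus actions in [OPT]. Lemma 3.1 is an analytic counterpart of a result of Etingof and Gelaki [EG]. The change of parameter in Lemma 4.1 is familiar from Morita equivalences of noncommutative tori [RS].

## 1. Preliminaries.

Throughout, $G$ is a connected Lie group and $\alpha$ is a continuous action on a von Neumann algebra $M$ with separable predual. Let $U$ be its canonical implementation on the standard form $L^2(M)$ [Ha1]. We write $\delta_X$ for the generator of $\alpha_{\exp tX}$, and $\alpha_f=\int f(g)\alpha_g\,dg$. The norm continuous and norm smooth elements form the algebras $A=A(M)$ and $M^\infty$. We call $M$ a *homogeneous space* if it satisfies:

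*(H1) $U(f)$ is compact for every $f\in L^1(G)$.*

*(H2) $M^G=\mathbb C$.*

The action is *locally faithful* if $\delta_X\ne0$ for $X\neq0$. The algebras of [LR] give homogeneous spaces, since their standard representation is on $L^2(G/\Gamma)$ by [L, Theorem 4.5].

Condition (H1) says that a bounded set of vectors is precompact if $U_g\to1$ uniformly on it as $g\to e$. Equivalently, the Laplacian has compact resolvent. It implies that $U$ is a direct sum of irreducibles with finite multiplicities, so the unitary group of its commutant is compact. It also implies that the *eigenvalues* form a closed discrete set. These are the $\chi\in\mathfrak g^*$ with $U_{\exp X}\xi=e^{2\pi i\chi(X)}\xi$ for some $\xi\neq0$.

Condition (H1) passes to matrix algebras over $M$ and to corners by invariant projections. If there is an invariant faithful normal trace, it also passes to invariant subalgebras.

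We use Takesaki's imprimitivity theorem [T]: an equivariant normal embedding $L^\infty(G/H)\to Z(M)$ identifies $M$ with
$$\operatorname{Ind}_H^GF=\{x\in L^\infty(G,F): x(gh)=\alpha_h^{-1}(x(g))\}$$
for a unique $H$-algebra $F$, the *fibre*. If $M$ satisfies (H1), so does the action of the identity component of $H$ on $F$. To see this, multiply vectors of $L^2(F)$ by a fixed bump function in a local trivialisation.

Malcev's theory is taken from [Ra, Chapter II]. Let $G$ be simply connected and nilpotent. A closed cocompact subgroup has normal identity component. A lattice $\Gamma$ determines a rational form $\mathfrak g_{\mathbb Q}$, spanned by $\log\Gamma$, and commensurable lattices give the same form. Rational subgroups, such as the center, meet $\Gamma$ in lattices. The centraliser of $\Gamma$ is the center of $G$.

## 2. The center and the traces.

Let $\ell(g)$ be the distance from $e$ to $g$ in a left invariant Riemannian metric. For large $\kappa$, let $\nu$ be the probability measure proportional to $e^{-\kappa\ell(g)}dg$, and put $P=\int\alpha_g\,d\nu(g)$. There is $c>0$ such that the left and right translates of $\nu$ by $h$ are at most $e^{c\ell(h)}\nu$. So for $x\geq0$,
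$$\alpha_h(Px)\le e^{c\ell(h)}Px,\qquad P(\alpha_hx)\le e^{c\ell(h)}Px.\tag{2.1}$$
Maps and functionals on $M$ are applied entrywise to matrices.

**Lemma 2.1.** *Assume (H1). Let $\varphi_0$ be a faithful normal state and $\varphi=\varphi_0\circ P$. There is a constant $C$ such that $Px\le C\varphi(x)$ for all $n$ and all positive $x\in\mathrm{Mat}_n(M)$.*

**Proof.** Put $y=Px$. By (2.1), $Py\ge\gamma y$ with $\gamma=\int e^{-c\ell}d\nu$. Let $\sigma$ be a normal state on $\mathrm{Mat}_n(M)$, and let $\xi\in L^2(\mathrm{Mat}_n)\otimes L^2(M)$ be the positive vector representing $\sigma\circ P$. By (2.1) and the Powers–Størmer inequality,
$$\|(1\otimes U_h)\xi-\xi\|^2\le2(e^{c\ell(h)}-1).$$
Put $\varepsilon=\sqrt\gamma/4$. There is then an $f$, independent of $n$ and $\sigma$, with $\|(1\otimes U(f))\xi-\xi\|\le\varepsilon$.

Let $\xi_0$ represent $\varphi_0$. Approximate $U(f)$ within $\varepsilon$ by a finite rank operator with range in $M'\xi_0$. Then $\xi$ is within $2\varepsilon$ of a vector $\sum_{j\le N}\eta_j\otimes b_j\xi_0$, where $\|\eta_j\|\le1$ and where $N$ and $b_j\in M'$ are fixed. Hence
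$$(\gamma\sigma(y))^{1/2}\le\|y^{1/2}\xi\|\le2\varepsilon\|y\|^{1/2}+\sum_j\|b_j\|\,\|\varphi_0(y)\|^{1/2}.$$
Taking the supremum over $\sigma$ gives $\|Px\|\le C\|\varphi(x)\|$. Now conjugate $x$ by the scalar matrix $(\varphi(x)+t)^{-1/2}$ and let $t\downarrow0$. $\square$

For $0\le f\in C_c(G)$, the map $\alpha_f$ is dominated by a multiple of $P$. Both maps send $M$ into $A$. Therefore
$$\sigma\circ P\ \text{ and }\ \sigma\circ\alpha_f\ \text{ are normal for every state }\sigma\text{ on }A.\tag{2.2}$$
The proof also shows that $\{\sigma\circ P:\sigma\text{ a normal state}\}$ is norm precompact. So $P$ is a compact operator on $M$. Since $Pa\to a$ for $a\in A$ as $\kappa\to\infty$, the algebra $A$ is separable.

Let $\delta_I$ run through the monomials in a basis of $\mathfrak g$, and fix an integer $s>\frac12\dim G$. For a matrix $a$ over $M^\infty$, apply the Sobolev inequality on $G$ to the functions $g\mapsto\alpha_g(a)\xi$. This gives $a^*a\le C\sum_{|I|\le s}P(\delta_I(a)^*\delta_I(a))$, and hence
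$$\|a\|^2\le C\Big\|\sum_{|I|\le s}\varphi\big(\delta_I(a)^*\delta_I(a)\big)\Big\|.\tag{2.3}$$

**Lemma 2.2.** *Under (H1), $M$ is finite and $A$ is nuclear.*

**Proof.** Suppose that $A$ has no tracial state. By [Ha2, Lemma 2.1] there are finitely many $a_i\in A$ with $\sum a_i^*a_i=1$ and $\|\sum a_ia_i^*\|<1$. After perturbing and rescaling, we may take the $a_i$ smooth, with $\sum a_i^*a_i\ge1$ and $\sum a_ia_i^*\le\theta<1$.

Let $a_w$ run through the products of $n$ of them. Then $\sum_wa_w^*a_w\geq1$. By the Leibniz rule, $\delta_I(a_w)$ is a sum of at most $n^s$ products, each with at most $s$ differentiated factors. Applying (2.3) to each $a_w^*$ gives
$$1\le\sum_w\|a_w\|^2\le C\sum_{|I|\le s}\Big\|\sum_w\delta_I(a_w)\delta_I(a_w)^*\Big\|\le C'n^{2s}\theta^n.$$
This is false for large $n$. So $A$ has a tracial state, and by (2.2) $M$ has a normal one. The properly infinite summand of $M$ is invariant and satisfies (H1), so it must be zero.

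We can now take $\varphi_0$, and hence $\varphi$, to be a trace. Let $0\le f\in C_c(G)$ have integral one. By Lemma 2.1, the positive functional $x\otimes y^{\rm op}\mapsto\varphi(\alpha_f(x)y)$ is dominated by a multiple of $\varphi\otimes\varphi$. So it equals $(\varphi\otimes\varphi)(k^*\cdot k)$ for some $k\in M\bar\otimes M^{\rm op}$.

Approximate $k$ strongly by a bounded sequence in the algebraic tensor product. This gives uniformly bounded maps of the form $\Psi_n(x)=\sum\varphi(a_i^*xa_j)b_i^*b_j$ which converge to $\alpha_f$ pointwise in $\|\cdot\|_2$. Since $\|\alpha_f(y)\|^2\le\|\alpha_f(y^*y)\|\le C\|y\|_2^2$, we get $\alpha_f\Psi_n\to\alpha_f^2$ pointwise in norm. These completely positive maps factor through matrix algebras. Letting the support of $f$ shrink to $e$ proves nuclearity. $\square$

**Lemma 2.3.** *If $M$ is a factor satisfying (H1), then $A$ is simple and has a unique tracial state.*

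**Proof.** If $\sigma$ is a tracial state, then $\sigma\circ\alpha_f$ is the trace of $M$ by (2.2). Shrinking the support of $f$ shows that $\sigma$ is this trace.

Let $J$ be a nonzero closed ideal, and suppose that a state $\sigma$ vanishes on $J$. Take a positive $a\in J$ of norm one and put $b=(a-\frac12)_+$. If $\|\alpha_g(a)-a\|<\frac12$, then $\alpha_g(b)\in J$. So for $f$ of small support, the normal state $\sigma\circ\alpha_f$ vanishes on $AbA$. This is impossible, since the span of $AbA$ is weakly dense in $M$. $\square$

**Theorem 2.4.** *Let $M$ be a homogeneous space of a connected Lie group $G$.*

*(a) $M=\operatorname{Ind}_{G_0}^GF$, where $G/G_0$ is compact and $F$ is a finite injective factor.*

*(b) $A$ has center $C(G/G_0)$ and is the section algebra of a locally trivial bundle over $G/G_0$. The fibre $A(F)$ is simple and nuclear and has a unique tracial state.*

*(c) The center-valued trace $E$ maps $A$ onto $C(G/G_0)$. The map $\mu\mapsto\mu\circ E$ is a bijection from probability measures on $G/G_0$ to tracial states on $A$.*

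*(d) The seminorm $\operatorname{Lip}(a)=\sup_{g\ne e}\|\alpha_g(a)-a\|/\ell(g)$ makes $A$ a compact quantum metric space.*

**Proof.** Write $Z(A)=C(X)$, so that $Z(M)=L^\infty(X,\varphi)$. For $x\in X$, the probability measure $\mathrm{ev}_x\circ P$ is carried by $Gx$ and is at most $C\varphi$. So every orbit has positive measure, and by (H2) full measure. Thus $X=G/G_0$. The imprimitivity theorem and Lemmas 2.2 and 2.3 give (a) and (b), because the continuous elements of $\operatorname{Ind}F$ are its norm continuous functions with values in $A(F)$.

The map $E$ commutes with $\alpha$, so it maps $A$ onto $Z(A)$. For a tracial state $\sigma$, the normal trace $\sigma\circ\alpha_f$ factors through $E$. In the limit $\sigma=\sigma\circ E$, which proves (c).

We have $\|Pa-a\|\le\operatorname{Lip}(a)\int\ell\,d\nu$, and the integral tends to $0$ as $\kappa\to\infty$. Since $P$ is compact, $\{a:\|a\|\le1,\ \operatorname{Lip}(a)\le1\}$ is norm compact. With (H2) this gives $\operatorname{dist}(a,\mathbb C)\le C\operatorname{Lip}(a)$, for otherwise a limit would produce a nonscalar invariant element. These two facts are Rieffel's criterion [R3] for (d). $\square$

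**Remarks 2.5.** (i) If $G$ is amenable, $A$ has an invariant tracial state $\tau$. It is normal by (2.2), and faithful under (H2). The trace of a factor is always invariant. From now on all our algebras have an invariant faithful normal trace $\tau$, and we take $\varphi=\tau$.

(ii) By (2.3), $M^\infty$ is exactly the space of smooth vectors of $U$. Applying (2.3) to a row of elements which are orthonormal in the Sobolev space $H^s$ shows that $H^s\to L^2(M)$ is Hilbert–Schmidt. So $M^\infty$ is a nuclear Fréchet space, and multiplication extends to a continuous map $m$ from the smooth vectors of $G\times G$ in $L^2(M)\otimes L^2(M)$ to $M^\infty$.

**Lemma 2.6.** *Let $M$ be a homogeneous space and $K$ a compact abelian group of automorphisms commuting with $\alpha$. Let $M(k)$, $k\in\widehat K$, be its spectral subspaces and $B=M^K$.*

*(a) Each $M(k)$ contains finitely many smooth $x_i$ with $\sum x_ix_i^*=1$.*

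*(b) There is an action $S$ of $\widehat K$ on $Z(B)$, commuting with $\alpha$, such that $xf=S_k(f)x$ for $x\in M(k)$ and $f\in Z(B)$.*

*(c) Every $B^\infty$-bimodule endomorphism of $M(k)^\infty$ is left multiplication by a unique element of $Z(B)$.*

**Proof.** For a state $\sigma$ on $A$, the normal state $\sigma\circ P$ has invariant support by (2.1), so it is faithful. Hence $Pa$ is invertible for every nonzero positive $a\in A$, and so is some finite sum of translates of $a$. Taking $a=xx^*$ with $0\ne x\in M(k)^\infty$ and normalising gives (a) whenever $M(k)\ne0$. These $k$ therefore form a subgroup, which is all of $\widehat K$ because $K$ acts faithfully.

For (b), put $S_k(f)=\sum x_ifx_i^*$. This is the unique element of $B$ satisfying the stated identity, and its other properties follow from uniqueness. In (c), a bimodule map $T$ is multiplication by $\sum T(x_i)x_i^*$. $\square$

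## 3. Deformations by invariant bivectors.

In Sections 3 and 4, $G$ is simply connected and nilpotent and $M$ is a homogeneous space. Put $\Pi(\mathfrak g)=(\Lambda^2\mathfrak g)^G$. We regard $r\in\Pi(\mathfrak g)$ as a map $\mathfrak g^*\to\mathfrak g$ by $\eta(r\xi)=r(\xi,\eta)$. Invariance says that
$$\eta([X,r\xi])\ \text{ is symmetric in }\xi,\eta.\tag{3.1}$$
The range $\mathfrak l$ of $r$ is an ideal, with invariant symplectic form $\omega(r\xi,r\eta)=r(\xi,\eta)$. It is abelian, since $\omega([x,y],z)$ is skew in $x,y$ and symmetric in $y,z$. Put $L=\exp\mathfrak l$.

Let $J_r$ be the unitary $e^{\pi ir(\xi,\eta)}$ on $L^2(M)\otimes L^2(M)$, defined by the spectral measure of $L\times L$. It preserves smooth vectors, because $L$ is normal and the derivatives of its symbol grow polynomially. Then
$$a\times_rb=m(J_r(a\otimes b))$$
is Rieffel's deformed product on $M^\infty$ [R2]. It is associative, has the original involution, and satisfies $\tau(a\times_rb)=\tau(ab)$. Its left multiplication operators are bounded on $L^2(M)$ [R2, BLS].

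Let $M_r$ be the von Neumann algebra generated by these operators. As $r$ is invariant, $G$ acts on $M_r$, with the same standard representation $U$. So $M_r$ is a homogeneous space, and $(M_r)^\infty=M^\infty$ as vector spaces by Remark 2.5(ii). Deformation commutes with taking fixed points of a closed connected normal subgroup.

The next lemma needs a proof because the ranges of two invariant bivectors need not commute.

**Lemma 3.1.** *$(M_r)_s\cong M_{r+s}$ equivariantly for all $r,s\in\Pi(\mathfrak g)$.*

**Proof.** Let $\mathfrak l,\mathfrak m$ be the ranges of $r,s$, and let $\mathfrak z$ be the center of $\mathfrak l+\mathfrak m$. Then $[\mathfrak l,\mathfrak m]\subset\mathfrak l\cap\mathfrak m\subset\mathfrak z$. By (3.1), the form $\beta(\xi,\eta,\zeta)=\zeta([r\xi,s\eta])$ is totally symmetric. So it depends only on the restrictions of its arguments to $\mathfrak z$.

It follows that $r$ and $s$ map $\mathfrak z^\perp$ into $\mathfrak z$. Hence $r=\sum a_i\wedge z_i$ and $s=\sum b_i\wedge z_i$ for a basis $z_i$ of $\mathfrak z$. For $\lambda\in\mathfrak z^*$ put $a(\lambda)=\sum\lambda(z_i)a_i$, and similarly $b(\lambda)$.

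Decompose $L^2(M)\otimes L^2(M)$ over the characters $(\lambda,\mu)$ of $\mathfrak z\times\mathfrak z$. Then
$$J_r=U_{\exp(a(\mu)/2)}\otimes U_{\exp(-a(\lambda)/2)},$$
and likewise for $s$ and $r+s$. Since $\lambda([a(\mu),b(\mu)])=\beta(\lambda,\mu,\mu)$, the Campbell–Hausdorff formula gives
$$J_rJ_s=e^{2\pi i(\beta(\lambda,\mu,\mu)+\beta(\lambda,\lambda,\mu))/8}J_{r+s}=\frac{w(\lambda+\mu)}{w(\lambda)w(\mu)}J_{r+s},$$
where $w(\lambda)=e^{2\pi i\beta(\lambda,\lambda,\lambda)/24}$. The function $w$ is $G$-invariant, so it defines a unitary on $L^2(M)$ commuting with $U$. The identity says that $mJ_rJ_s(wa\otimes wb)=w(a\times_{r+s}b)$. So $w$ implements the isomorphism. $\square$

**Lemma 3.2.** *Let $G\neq\{e\}$ act locally faithfully. There is a central $Z\in\mathfrak g$ such that $\alpha_{\exp tZ}$ has least period $1$. The group $\bar G=G/\exp\mathbb RZ$ acts locally faithfully on the fixed point algebra $B$ of this circle action.*

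**Proof.** Let $G_q$ be the last nontrivial term of the lower central series. It has pure point spectrum $\Sigma\subset\mathfrak g_q^*$, which is a group by Lemma 2.6. We show by induction on $q$, without assuming local faithfulness, that $\Sigma$ is discrete. For $q=1$ this follows from (H1).

Let $q>1$. By induction there are $Y_1,\dots,Y_n$, spanning $\mathfrak g_{q-1}$ modulo $\mathfrak g_q$, such that each $\exp Y_j$ acts trivially on $M^{G_q}$. By Lemma 2.6(c), $\exp Y_j$ acts on $M(\lambda)$, $\lambda\in\Sigma$, as multiplication by an element $c\neq0$. Conjugating by $\exp X$ gives
$$\alpha_{\exp X}(c)=e^{2\pi i\lambda([X,Y_j])}c.$$
So $\lambda([\,\cdot\,,Y_j])$ is an eigenvalue of $G$. The linear map $\lambda\mapsto(\lambda([\,\cdot\,,Y_j]))_j$ is injective and the eigenvalues are discrete. Hence $\Sigma$ is discrete, $G_q$ acts through a torus, and $Z$ exists.

If $\delta_X$ vanishes on $B$, it acts on $M(1)^\infty$ as multiplication by some $c(X)\in Z(B)$. The linear map $c$ is equivariant, so $G$ acts on its range both unipotently and unitarily. Thus $c(X)$ is invariant, hence scalar. For some $t$, $\delta_{X-tZ}$ then vanishes on $B$ and $M(1)$, which generate $M$. So $X=tZ$. $\square$

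We keep the notation $Z,\bar G,B$, and write $S=S_1$ for the automorphism of $Z(B)$ given by Lemma 2.6. A homogeneous space of type I is of type I$_n$ for some finite $n$.

**Lemma 3.3.** *(a) If $B$ is of type I, then $M$ is of type I if and only if $S$ has finite order.*

*(b) If $Y$ is central modulo $Z$, then $Y\wedge Z\in\Pi(\mathfrak g)$. Deformation by $Y\wedge Z$ leaves $B$ unchanged and replaces $S$ by $\alpha_{\exp(-Y)}S$.*

**Proof.** (a) Suppose $S$ has infinite order. It commutes with a transitive action, so its powers act freely. For each $N$ there is then a nonzero projection $e\in Z(B)$ with $e,Se,\dots,S^Ne$ orthogonal. These projections have the same central support in $M$, which is impossible in type I$_n$ when $N\ge n$.

Suppose $S^N=1$, and write $B=Z(B)\otimes\mathrm{Mat}_n$. The elements of $M(N)$ commuting with $\mathrm{Mat}_n$ commute with $B$, and they generate $M(N)$ over $\mathrm{Mat}_n$. For such $x$ we have $x^*x,xx^*\in Z(B)$. Polar decomposition and patching give a unitary $u\in M(N)$ commuting with $B$. So $M^{\mathbb Z/N}$, which is generated by $B$ and $u$, is of type I. Hence so is $M$.

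(b) For $f\in B^\infty$ and $x\in M(1)^\infty$, the deformed products are $f\times x=\alpha_{\exp(Y/2)}(f)x$ and $x\times f=x\,\alpha_{\exp(-Y/2)}(f)$. $\square$

Suppose $M$ is of type I and locally faithful, so $M=\operatorname{Ind}_\Gamma^G\mathrm{Mat}_n$ with $\Gamma$ cocompact. The closure of the image of $\Gamma$ in $PU(n)$ is a compact nilpotent group, so it acts trivially on its own Lie algebra. By ergodicity it is finite. The identity component of $\Gamma$ is normal in $G$, so it acts trivially on $M$. Hence $\Gamma$ is a lattice. It defines a rational form $\Pi_{\mathbb Q}$ of $\Pi(\mathfrak g)$, which is unchanged when $\Gamma$ is conjugated.

**Lemma 3.4.** *For such an $M$, the algebra $M_s$ is of type I if and only if $s\in\Pi_{\mathbb Q}$. In that case the lattices of $M$ and $M_s$ are commensurable up to conjugation.*

**Proof.** Let $s$ be rational, with range $\mathfrak l$. Let $\Gamma_0$ be the kernel of $\Gamma\to PU(n)$, and $\Lambda=\log(L\cap\Gamma_0)$. Since $s$ is invariant, $\times_s$ can be computed with right translations by $L$ in place of left translations.

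For $b\in M^\infty$, the function $x\mapsto b(g\exp x)$ on $\mathfrak l$ has frequencies in the dual lattice $\Lambda^*$. Choose $N$ with $Ns(\Lambda^*,\Lambda^*)\subset2\mathbb Z$, and let $\Gamma'=\Gamma\exp(\Lambda/N)$, a lattice. A scalar function $f\in C^\infty(G/\Gamma')$ has frequencies in $N\Lambda^*$, so $f\times_sb=fb=b\times_sf$. Thus $L^\infty(G/\Gamma')\subset Z(M_s)$. The subgroup $G_0$ of $M_s$ is therefore conjugate to a cocompact subgroup of $\Gamma'$. As it is discrete, the fibre is finite dimensional by (H1).

We prove the converse by induction on $\dim G$. Suppose $M_s$ is of type I. Its subalgebra $B_{\bar s}$ is of type I, as is $B$. The element $Z$ is rational, and $Z(B)\supset L^\infty(\bar G/\bar\Gamma)$, where $\bar\Gamma$ is the image of $\Gamma$. By induction the image $\bar s$ of $s$ is rational.

The map $\Pi(\mathfrak g)\to\Pi(\bar{\mathfrak g})$ is defined over $\mathbb Q$, so $s=s_0+Y\wedge Z$ with $s_0\in\Pi_{\mathbb Q}$. By the first part and Lemma 3.1 we may assume $s_0=0$. By Lemma 3.3, both $S$ and $\alpha_{\exp(-Y)}S$ have finite order. So a power of $\exp Y$ acts trivially on $\bar G/\bar\Gamma$, and $Y\wedge Z$ is rational. $\square$

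## 4. The classification for nilpotent groups.

We want to undo the noncommutativity of $M$ by induction, starting from $B$. The difficulty is that an invariant bivector on $\bar{\mathfrak g}$ need not lift to one on $\mathfrak g$.

Choose a linear splitting $\mathfrak g=\bar{\mathfrak g}\oplus\mathbb RZ$, and let $\Omega$ be the resulting 2-cocycle on $\bar{\mathfrak g}$. For $r\in\Pi(\bar{\mathfrak g})$, define a derivation of $\bar{\mathfrak g}$ by
$$D_rX=r(\Omega(X,\cdot)).$$
In $\Lambda^2\mathfrak g$ we have $\operatorname{ad}_X(r+Y\wedge Z)=([X,Y]-D_rX)\wedge Z$. Therefore
$$r\text{ lifts to }\Pi(\mathfrak g)\iff D_r\text{ is inner}.\tag{4.1}$$
We shall see that the existence of all the bimodules $M(k)$ forces this obstruction to be rational.

We use the fixed point description of Rieffel deformation [K, N]. Let $r$ have range $\mathfrak l$ and form $\omega$. Let $W_x=\exp w(x)$ be the irreducible Weyl system on a Hilbert space $\mathcal H$ with $[w(x),w(y)]=2\pi i\omega(x,y)$. Then
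$$B_r\cong(B\,\bar\otimes\,\mathcal B(\mathcal H))^L\tag{4.2}$$
for the action $\alpha\otimes\operatorname{Ad}W$. The isomorphism is Weyl quantisation: an element $b$ of frequency $\xi$ goes to $b\otimes W_{-r\xi}$. The generator $X$ acts on the right side by $\delta_X+\operatorname{ad}\mu(X)$. Here $\mu$ is the infinitesimal metaplectic representation of $\operatorname{ad}X|_{\mathfrak l}$, so $[\mu(X),w(x)]=w([X,x])$.

**Lemma 4.1.** *Let $M$ be locally faithful, and let $r\in\Pi(\bar{\mathfrak g})$ be such that $B_r$ is of type I, with lattice $\bar\Gamma$. Then the classes of $\Omega$ in $H^2(\bar{\mathfrak g})$ and of $D_r$ in $\operatorname{Der}(\bar{\mathfrak g})/\operatorname{ad}\bar{\mathfrak g}$ are rational with respect to $\bar\Gamma$.*

**Proof.** All brackets are taken in $\bar{\mathfrak g}$. Since $\mathfrak l$ is an abelian ideal, the cocycle identity shows that $\Omega|_{\mathfrak l}$ is invariant, and that $X\mapsto\Omega(X,\cdot)|_{\mathfrak l}$ is a 1-cocycle. Put $\omega_t=\omega+t\Omega|_{\mathfrak l}$. When $\omega_t$ is nondegenerate, it comes from some $r_t\in\Pi(\bar{\mathfrak g})$, and we define a 1-cocycle $l_t:\bar{\mathfrak g}\to\mathfrak l$ by
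$$\omega_t(l_tX,x)=t\Omega(X,x)\qquad(x\in\mathfrak l).$$
Put $\phi_t=1-l_t$ and $\Omega_t=t\Omega-\omega_t(l_t\,\cdot,l_t\,\cdot)$. Then $\phi_t$ is a Lie algebra endomorphism and $\Omega_t$ is a 2-cocycle. Both are rational functions of $t$, with
$$\phi_t=1+tD_r+O(t^2),\qquad\Omega_t=t\Omega+O(t^2).\tag{4.3}$$

Fix an integer $k$ for which $\omega_k$ and $\phi_k$ are invertible. This excludes only finitely many $k$. For $j=0,k$, let $\mathcal H_j,W^j,w_j,\mu_j$ belong to $\omega_j$. On $M(k)\bar\otimes\mathcal B(\mathcal H_k,\mathcal H_0)$ consider the generators
$$\begin{aligned}\partial_xT&=\delta_xT+w_0(x)T-Tw_k(x)&&(x\in\mathfrak l),\\ \nabla_XT&=\delta_XT+\mu_0(X)T-T\big(\mu_k(X)+w_k(l_kX)\big)&&(X\in\bar{\mathfrak g}).\end{aligned}$$
On $M(k)$ we have $[\delta_X,\delta_Y]=\delta_{[X,Y]}+2\pi ik\Omega(X,Y)$. The definitions of $\omega_k$ and $l_k$ then give
$$[\partial_x,\partial_y]=0,\qquad[\nabla_X,\partial_x]=\partial_{[X,x]},\qquad[\nabla_X,\nabla_Y]=\nabla_{[X,Y]}+2\pi i\Omega_k(X,Y).$$
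These operators come from $\alpha$ and from the Weyl and metaplectic representations. So they integrate to actions on the linking algebra
$$\begin{pmatrix}B\bar\otimes\mathcal B(\mathcal H_0)&M(k)\bar\otimes\mathcal B(\mathcal H_k,\mathcal H_0)\\ M(-k)\bar\otimes\mathcal B(\mathcal H_0,\mathcal H_k)&B\bar\otimes\mathcal B(\mathcal H_k)\end{pmatrix}.$$
The $\partial_x$ give an action of $L$. It is normalised by the action of $G^{(k)}$, the simply connected central extension of $\bar G$ by $\mathbb R$ with cocycle $\Omega_k$. Hence $G^{(k)}$ acts on the algebra $Q$ of $L$-fixed points.

By (4.2), the diagonal corners of $Q$ are $B_r$ and $B_{r_k}$. On the first, $G^{(k)}$ acts by the usual action of $\bar G$. On the second we have $\operatorname{ad}w_k(x)=-\delta_x$, so $G^{(k)}$ acts by the usual action composed with $\phi_k$.

The off-diagonal corner of $Q$ is nonzero. Indeed, take a nonzero $x\otimes T$ with $x\in M(k)$ and $T$ of rank one. Its averages over $L$ against characters exist by the orthogonality relations, and they cannot all vanish. Multiplying a nonzero average by a suitable $W^0_y$ makes it invariant.

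Both diagonal corners are ergodic, so both have central support $1$ in $Q$. Thus $Q$ and $B_{r_k}$ are of type I, and $Z(Q)=L^\infty(\bar G/\bar\Gamma)$. We draw two conclusions.

First, $\phi_k(\bar\Gamma)$ is conjugate to the lattice of $B_{r_k}$. By Lemmas 3.1 and 3.4, that lattice is commensurable with a conjugate of $\bar\Gamma$. So $\phi_k$ gives a rational point of the linear algebraic $\mathbb Q$-group $\operatorname{Aut}(\bar{\mathfrak g})/\operatorname{Inn}(\bar{\mathfrak g})$.

Second, $Q$ is induced from an action on a matrix algebra of the preimage $\tilde\Gamma\subset G^{(k)}$ of $\bar\Gamma$. The central $\mathbb R$ acts on the off-diagonal block by $e^{2\pi it}$. The determinant on this block is a character of $\tilde\Gamma$ which restricts to $e^{2\pi iNt}$ for some integer $N>0$. Its kernel is a lattice in $G^{(k)}$ which maps onto $\bar\Gamma$ and meets $\mathbb R$ in $\frac1N\mathbb Z$. So the class of $\Omega_k$ is rational.

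A real rational function with rational values at infinitely many integers is defined over $\mathbb Q$. Apply this to the coordinates of the classes of $\phi_t$ and $\Omega_t$, and differentiate at $0$ using (4.3). $\square$

Fix a $\mathbb Q$-linear decomposition $\mathbb R=\mathbb Q\oplus\mathbb W$.

**Theorem 4.2.** *Let $G$ be simply connected and nilpotent. Up to equivariant isomorphism, its locally faithful homogeneous spaces are exactly the algebras*
$$\big(\operatorname{Ind}_\Gamma^G\mathrm{Mat}_n\big)_r,$$
*where $\Gamma$ is a lattice acting on $\mathrm{Mat}_n$ through an irreducible projective representation $\sigma$, and $r\in(\Lambda^2\mathfrak g)^G$.*

*One can take $r\in\Pi_{\mathbb Q}\otimes_{\mathbb Q}\mathbb W$. With this choice $r$ is unique, and $(\Gamma,\sigma)$ is unique up to conjugation in $G$ and in $PU(n)$.*

**Proof.** These algebras are locally faithful homogeneous spaces by Section 3. Conversely, by Lemma 3.1 it suffices to deform a given $M$ to type I in finitely many steps. We use induction on $\dim G$, the trivial group being clear.

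Take $Z$ and $B$ as in Lemma 3.2. By induction, $B_r$ is of type I for some $r\in\Pi(\bar{\mathfrak g})$. By Lemma 4.1 we can choose the splitting so that $\Omega$ is rational. The linear map $s\mapsto[D_s]$ is then defined over $\mathbb Q$. Since $[D_r]$ is rational, there is a rational $s$ with $[D_s]=[D_r]$.

By Lemmas 3.1 and 3.4, $B_{r-s}$ is still of type I. By (4.1), $r-s$ lifts to $\Pi(\mathfrak g)$. Deforming $M$ by such a lift, we may assume that $B$ itself is of type I, with center $L^\infty(\bar G/\bar\Gamma)$.

Now $S$ lies in the group of $\bar G$-automorphisms of $\bar G/\bar\Gamma$. This is the compact Lie group $N_{\bar G}(\bar\Gamma)/\bar\Gamma$, whose identity component comes from the center of $\bar G$. Hence $S^N=\alpha_{\exp NY}$ for some $N\geq1$ and some $Y$ central modulo $Z$. By Lemma 3.3, $M_{Y\wedge Z}$ is of type I. This completes the induction.

By Lemma 3.4, the rational part of $r$ can be absorbed into the type I algebra without changing $\Pi_{\mathbb Q}$. Finally, suppose $N_r\cong N'_{r'}$, with $N,N'$ of type I and $r,r'$ normalised. Then $N_{r-r'}\cong N'$. So $N$ and $N'$ have the same $\Pi_{\mathbb Q}$, and it contains $r-r'$. Thus $r=r'$ and $N\cong N'$. The imprimitivity theorem gives the uniqueness of $(\Gamma,\sigma)$. $\square$

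Let $\chi$ be the differential of a character $u_\chi$ of $G$ which is trivial on $\Gamma$, so $u_\chi(\exp X)=e^{-2\pi i\chi(X)}$. Then $u_\chi$ is an eigenunitary with eigenvalue $\chi$ in the algebra of Theorem 4.2. The element $r\chi$ is central by (3.1), and the definition of the product gives
$$u_\chi\times_rb\times_ru_\chi^*=\alpha_{\exp r\chi}(b).\tag{4.4}$$

**Corollary 4.3.** *A simply connected nilpotent group has a locally faithful homogeneous space if and only if it has a lattice. The $C^*$-algebra $C(G/\Gamma)_r$ is simple if and only if $\exp r\chi\notin\Gamma$ for all nonzero $\chi$ as above.*

**Proof.** The first statement is immediate. By Theorem 2.4, simplicity means that the center is trivial. A nontrivial center is the function algebra of a nilmanifold, so it contains a nonconstant eigenvector. This is a multiple of some $u_\chi$. Now use (4.4). $\square$

## 5. Solvable groups.

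In this section $G$ is solvable, and we may take it simply connected.

**Lemma 5.1.** *A homogeneous space $M\ne\mathbb C$ contains a nonscalar eigenunitary.*

**Proof.** By (H2), every eigenvector in $L^2(M)$ is a multiple of a unitary. Let $V=\exp\mathfrak v$ for a minimal ideal $\mathfrak v$. If $M^V\ne\mathbb C$, use induction on $\dim G$. So assume that $V$ acts ergodically. If $V$ is central, it has pure point spectrum, and its eigenspaces are one dimensional and $G$-invariant. So we are done in this case too.

Otherwise $G$ acts on $\mathfrak v^*\cong\mathbb R$ or $\mathbb C$ through a nontrivial character $\rho:G\to\mathbb C^\times$, whose kernel $G_1$ centralises $V$. Let $U^0$ be the restriction of $U$ to $1^\perp$. The eigenvalues of $V$ form a countable $G$-invariant set, so $V$ has no eigenvectors in $1^\perp$.

Take $\zeta=\sum a_i\otimes b_i$, with $a_i,b_i\in M$ of trace zero, and put $x_v=\sum a_i\alpha_v(b_i)$. For $g\in G_1$,
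$$\langle U_gx_v,x_v\rangle=\sum_{i,j}\tau\Big(a_j^*\alpha_g(a_i)\,\alpha_v\big(\alpha_g(b_i)b_j^*\big)\Big).$$
By ergodicity, the mean of this over $v\in V$ is $\langle(U_g\otimes U_g)\zeta,\zeta\rangle$. By weak mixing, the mean of $|\tau(x_v)|^2$ is zero. So on $G_1$, the representation $U^0$ weakly contains $U^0\otimes U^0\cong U^0\otimes\overline{U^0}$. As $G_1$ is amenable, it therefore weakly contains the trivial representation [B].

Induce to $G$. Since $G/G_1$ is abelian, we obtain unit vectors $\xi_n\in1^\perp$ and unitary characters $\psi_n$ of $G$ with $\|U_g\xi_n-\psi_n(g)\xi_n\|\to0$, uniformly on compact sets.

Choose a unitary character $\epsilon$ of $\mathbb C^\times$ with $\epsilon\circ\rho\neq1$. As a function on $\mathfrak v^*\setminus\{0\}$, it defines a unitary $T$ on $1^\perp$ through the spectral measure of $V$. We have $U_gTU_g^*=\psi(g)T$ for a nontrivial character $\psi$. So the vectors $T\xi_n$ are approximate eigenvectors for $\psi\psi_n$.

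The absolute values of $\xi_n$ and $T\xi_n$ are asymptotically invariant. By (H1) and (H2) they converge to $1$. Hence $\xi_n$ and $T\xi_n$ are asymptotic in $L^2$ to unitaries $u_n$ and $u_n'$. Then $u_n^*u_n'$ is an approximate eigenvector for the fixed character $\psi$. By (H1), a subsequence converges to an eigenvector. $\square$

Let $M$ be a factor satisfying (H1). Let $\mathfrak i=\mathfrak i(M)$ be the ideal of those $X$ for which $\delta_X=\operatorname{ad}h(X)$ with $h(X)\in M$. We normalise by $\tau(h(X))=0$. Then $h$ is linear and equivariant, so its values are smooth.

Suppose $\mathfrak n=\mathfrak g/\mathfrak i$ is nilpotent. Let $\mathfrak z$ be its center and $\mathfrak a=(\mathfrak n/[\mathfrak n,\mathfrak n])^*$. Define $\Lambda(M)\subset\mathfrak z\oplus\mathfrak a$ as the set of pairs $(Y+\mathfrak i,\chi)$ such that
$$\alpha_{\exp Y}=\operatorname{Ad}u,\qquad2\pi i\chi(X)=\tau(u^*\delta_X(u))$$
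for a smooth unitary $u$. Such a $\chi$ vanishes on $\mathfrak i$ and on $[\mathfrak g,\mathfrak g]$, since $\tau$ is an invariant trace. Changing $Y$ modulo $\mathfrak i$ multiplies $u$ by unitaries $e^{h(X)}$, and this does not change $\chi$.

**Lemma 5.2.** *Let $M$ be a factor satisfying (H1), and $p\ne0$ an invariant projection.*

*(a) $\mathfrak i(pMp)=\mathfrak i(M)$.*

*Assume in addition that $\mathfrak n$ is nilpotent.*

*(b) $\Lambda(pMp)$ is the image of $\Lambda(M)$ under a linear map $(Y,\chi)\mapsto(Y,\chi+\theta Y)$.*

*(c) Let $H$ be the connected subgroup belonging to a Cartan subalgebra $\mathfrak h$. Then $H$ satisfies (H1). For a minimal projection $q\in M^H$, the corner $qMq$ is a locally faithful homogeneous space of $\exp\mathfrak n$.*

*(d) $\Lambda(M)$ is a lattice in $\mathfrak z\oplus\mathfrak a$.*

**Proof.** By Lemma 2.3 there are finitely many $x_i\in M^\infty p$ with $\sum x_ix_i^*=1$.

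(a) An element implementing $\delta_X$ commutes with $p$, so it can be cut down to the corner. Conversely, if $h$ implements $\delta_X$ on $pMp$, then $\sum(\delta_X(x_i)+x_ih)x_i^*$ implements it on $M$.

(b) Similarly, $u\mapsto up$ is a bijection between the smooth unitaries implementing $\alpha_{\exp Y}$ on $M$ and on $pMp$. Its inverse is $v\mapsto\sum\alpha_{\exp Y}(x_i)vx_i^*$. Comparing the derivations implemented by the two sides gives
$$u^*\delta_X(u)=2\pi i\chi(X)+h(e^{-\operatorname{ad}Y}X-X).$$
The functional $\lambda=\tau(p\,h(\cdot))/\tau(p)$ is invariant, so it vanishes on $[\mathfrak g,\mathfrak i]$. Hence passing to the corner adds $\lambda([X,Y])/2\pi i$ to $\chi(X)$. This is linear in $Y+\mathfrak i$.

(c) As $\mathfrak n$ is nilpotent, $\mathfrak g=\mathfrak h+\mathfrak i$. The ideal $\mathfrak i$ acts by bounded operators on $L^2(M)$. So $H$ satisfies (H1), and it has the same smooth elements and the same $\Lambda(M)$ as $G$. The action of $H$ on $qMq$ is ergodic. In this corner $H$ acts both unipotently and unitarily on $h(\mathfrak h\cap\mathfrak i)$, which must therefore be zero. With (a), this shows that the infinitesimal kernel is exactly $\mathfrak h\cap\mathfrak i$.

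(d) By (c), and (b) applied to $H$, we may assume that $M$ is as in Theorem 4.2. For central $Y$, a unitary implementing $\alpha_{\exp Y}$ is an eigenunitary, and its eigenvalue is $\chi$. So $\Lambda(M)$ is a group. It is discrete, because the eigenvalues and the kernel of the action are discrete.

This group contains $(Y,0)$ whenever $\exp Y\in\ker\sigma$ is central, and these $Y$ span $\mathfrak z$. By (4.4) it also contains $(r\chi,\chi)$ for a set of $\chi$ spanning $\mathfrak a$. $\square$

**Theorem 5.3.** *If a connected solvable Lie group acts on a factor $M$ and (H1) holds, then $\mathfrak g/\mathfrak i(M)$ is nilpotent.*

**Proof.** We use induction on $\dim G$. By Lemma 5.2(a) we may assume (H2), and also $M\neq\mathbb C$. Take $u$ as in Lemma 5.1. Then $\operatorname{Ad}u$ commutes with $\alpha$, so it topologically generates a compact abelian group $K$. The center of $B=M^K$ contains $u$. Hence $B=\operatorname{Ind}_{G_1}^GF$, with $F$ a factor and $\dim G_1<\dim G$.

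The action $S$ of $\widehat K$ on $G/G_1$ is ergodic, since its fixed functions are central in $M$. Its closure is a compact abelian group of $G$-maps, and is therefore transitive. It follows that $G_1$ is normal, that $G/G_1$ is a torus, and that the $S_k$ are the translations by a dense subgroup.

Put $\mathfrak i_1=\mathfrak i(F)\subset\mathfrak g_1$. By induction, $\mathfrak n=\mathfrak g_1/\mathfrak i_1$ is nilpotent. We first show that $\mathfrak i_1$ is an ideal of $\mathfrak g$ with nilpotent quotient.

For $g\in G$, let $F^g$ be $F$ with the $G_1$-action $h\mapsto\alpha_{g^{-1}hg}$. This is the fibre of $B$ at $gG_1$. The linking algebra
$$\begin{pmatrix}B&M(k)\\M(-k)&B\end{pmatrix}$$
satisfies (H1) and has center $\{\operatorname{diag}(S_kf,f)\}\cong L^\infty(G/G_1)$. Its fibre is a factor with invariant corners $F$ and $F^g$, where $gG_1$ is determined by the translation $S_k$. Such $g$ are dense in $G$.

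By Lemma 5.2(a), these $g$ normalise $\mathfrak i_1$, so $\mathfrak i_1$ is an ideal of $\mathfrak g$. Let $T_g=\operatorname{Ad}g\oplus\operatorname{Ad}^*g$ on $\mathfrak z\oplus\mathfrak a$. Then $\Lambda(F^g)=T_g\Lambda(F)$. By Lemma 5.2(b,d), the composition of $T_g$ with a shear preserves a lattice. The shear does not change the characteristic polynomial, so that of $T_g$ has integer coefficients for a dense set of $g$.

As $G$ is connected, this polynomial is constant. So $G$ acts unipotently on $\mathfrak n/[\mathfrak n,\mathfrak n]$, and hence on $\mathfrak n$. Thus $\mathfrak g/\mathfrak i_1$ is nilpotent.

Let $\mathfrak g^\infty$ be the intersection of the lower central series. We now know that $\mathfrak g^\infty\subset\mathfrak i_1$, and it remains to show that $\mathfrak g^\infty$ is inner on $M$. For $X\in\mathfrak g^\infty$, the smooth section $\tilde h(X):g\mapsto h(\operatorname{Ad}g^{-1}X)$ implements $\delta_X$ on $B$. By Lemma 2.6(c), the derivation $\delta_X-\operatorname{ad}\tilde h(X)$ acts on $M(k)^\infty$ as multiplication by some $c_k(X)\in L^\infty(G/G_1)$. Each $c_k$ is linear and equivariant, and the Leibniz rule gives
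$$c_{k+l}=c_k+S_kc_l.$$
Since $[\mathfrak g,\mathfrak g^\infty]=\mathfrak g^\infty$, the ranges of all the $c_k$ lie in the span of finitely many nontrivial characters of $G/G_1$, namely those which are weights of $\mathfrak g_{\mathbb C}$. By density, some $1-S_l$ is invertible on this span.

Put $b=(1-S_l)^{-1}c_l$. The identity $c_k+S_kc_l=c_l+S_lc_k$ gives $c_k=(1-S_k)b$. So $\delta_X=\operatorname{ad}(\tilde h(X)+b(X))$ on every $M(k)^\infty$, and hence on $M$. $\square$

**Corollary 5.4.** *Let $M=\operatorname{Ind}_{G_0}^GF$ be a homogeneous space of any connected Lie group, as in Theorem 2.4. Suppose that $\mathfrak g_0$ is solvable, as it is when $G$ is solvable. Let $H$ belong to a Cartan subalgebra of $\mathfrak g_0$, and let $q$ be a minimal projection of $F^H$. Then $qFq$ is $H$-equivariantly isomorphic to one of the algebras in Theorem 4.2, for a quotient of $\mathfrak h$. In particular, $A(F)$ is Morita equivalent to a simple Rieffel deformation of a matrix bundle over a nilmanifold.*

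**Proof.** Combine Theorem 5.3, Lemma 5.2(c) and Theorem 4.2. The corner is full by Lemma 2.3. $\square$

**Remark 5.5.** The inner ideal cannot be omitted from Theorem 5.3. Let $u,v$ generate an irrational rotation algebra. The dual action of $\mathbb T^2$ normalises the automorphisms $\operatorname{Ad}\exp i(zu+\bar zu^*)$, $z\in\mathbb C$. This makes the hyperfinite II$_1$ factor a faithful homogeneous space of the non-nilpotent group $\mathbb C\rtimes\mathbb T^2$.

## 6. Ordered K-theory and the Heisenberg manifolds.

Let $G$ be nilpotent again. Let $D$ be the algebra of continuous sections in $\operatorname{Ind}_\Gamma^G\mathrm{Mat}_n$, and let $D_r$ be the algebra of continuous elements of its deformation. For $x\in K_0(D)$, let $\operatorname{ch}_j(x)\in\Lambda^{2j}\mathfrak l^*$ be the components of Connes' Chern character [C1] for the action of $L$ and the trace $\tau$. For $n=1$, these are the usual Chern character forms, restricted to the $L$-orbits and averaged over $G/\Gamma$.

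**Theorem 6.1.** *The fibres $A(F)$ in Corollary 5.4 have finite nuclear dimension and satisfy the UCT. So they are determined up to isomorphism by their Elliott invariants.*

*For a simple $D_r$ we have $K_*(D_r)\cong K_*(D)$, and with the appropriate sign convention for $\operatorname{ch}$ the trace is*
$$\tau(x)=\sum_j\frac1{j!}\big\langle\operatorname{ch}_j(x),r^{\wedge j}\big\rangle.\tag{6.1}$$
*A nonzero class $x$ is positive if and only if $\tau(x)>0$.*

**Proof.** The algebra $D_r$ is Morita equivalent to $(D\otimes\mathcal K(\mathcal H))\rtimes L$ for the action in (4.2) [K, N]. Connes' Thom isomorphism [C2] gives the K-groups, and the UCT follows since $D$ is of type I.

The trace of $D_r$ corresponds to a multiple of the dual trace. The dual trace of a Thom image is a fixed multiple of the top degree part of the Chern character [C1, C2, ENN]. A smooth rank one projection in $\mathcal K(\mathcal H)$ has Chern character $e^{\pm\omega}$. So $\tau(x)$ is proportional to the top degree part of $\operatorname{ch}(x)e^{\pm\omega}$. Naturality for the inclusion $\mathbb C\subset D$ lets us normalise so that $[1]$ corresponds to $[1]$. Expanding in a symplectic basis gives (6.1).

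By Corollary 5.4, it suffices to prove finite nuclear dimension for homogeneous spaces $M$ of nilpotent groups. We use induction on $\dim G$. If $M$ is not a factor, then $A$ is a locally trivial bundle over a compact manifold. Its fibre is Morita equivalent to the algebra of a homogeneous space of a smaller group, so the claim follows.

If $M\neq\mathbb C$ is a factor, take $\chi\ne0$ in (4.4), and put $u=u_\chi$ and $z=\alpha_{\exp r\chi}$. The center of $G$ acts through a torus. So after replacing $\chi$ by a multiple, $z$ topologically generates a torus $K$. The algebra $M^K$ is not a factor, so $A^K$ has finite nuclear dimension. By Lemma 2.6(a), $A\rtimes K$ is Morita equivalent to $A^K$.

The unitary $u^*\lambda_z$ is a central multiplier of $A\rtimes K$, and the dual action of $\widehat K\cong\mathbb Z^d$ rotates its spectrum freely. By [SWZ], free $\mathbb Z^d$-actions on finite dimensional compact metric spaces have finite Rokhlin dimension, and crossed products by $\mathbb Z^d$-actions of finite Rokhlin dimension preserve finite nuclear dimension. The towers on the circle give central towers for the dual action. Hence $A\otimes\mathcal K\cong(A\rtimes K)\rtimes\widehat K$ has finite nuclear dimension.

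The remaining statements are clear for matrix algebras. Otherwise they follow from the classification of simple separable unital UCT algebras of finite nuclear dimension [TWW], and from strict comparison for such algebras [W, Rø]. $\square$

Finally, let $G$ be the Heisenberg group, with $[X,Y]=Z$. Then $\Pi(\mathfrak g)$ consists of the bivectors $r=(2\mu X+2\nu Y)\wedge Z$. For $n=1$, the algebras in Theorem 4.2 are the Heisenberg manifolds $D^c_{\mu,\nu}$ of [R1], up to the signs of $\mu$ and $\nu$. Formula (6.1) gives $\mathbb Z+2\mu\mathbb Z+2\nu\mathbb Z$ as the range of the trace on the simple ones, in agreement with Abadie [A].

If an action of $G$ is not locally faithful, then $Z$ acts trivially and we get a noncommutative torus. So the noncommutative tori, Rieffel's algebras, and their versions with a homogeneous matrix bundle are all the noncommutative compact homogeneous spaces of the Heisenberg group.

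## References.

[A] B. Abadie, The range of traces on quantum Heisenberg manifolds, *Trans. Amer. Math. Soc.* **352** (2000), 5767–5780.

[B] M. E. B. Bekka, Amenable unitary representations of locally compact groups, *Invent. Math.* **100** (1990), 383–401.

[BLS] D. Buchholz, G. Lechner and S. J. Summers, Warped convolutions, Rieffel deformations and the construction of quantum field theories, *Comm. Math. Phys.* **304** (2011), 95–123.

[C1] A. Connes, $C^*$-algèbres et géométrie différentielle, *C. R. Acad. Sci. Paris* **290** (1980), 599–604.

[C2] A. Connes, An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\mathbb R$, *Adv. Math.* **39** (1981), 31–55.

[EG] P. Etingof and S. Gelaki, Invariant Hopf 2-cocycles for affine algebraic groups, *Int. Math. Res. Not.* (2020), 344–366.

[ENN] G. A. Elliott, T. Natsume and R. Nest, Cyclic cohomology for one-parameter smooth crossed products, *Acta Math.* **160** (1988), 285–305.

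[Ha1] U. Haagerup, The standard form of von Neumann algebras, *Math. Scand.* **37** (1975), 271–283.

[Ha2] U. Haagerup, Quasitraces on exact $C^*$-algebras are traces, *C. R. Math. Acad. Sci. Soc. R. Can.* **36** (2014), 67–92.

[HLS] R. Høegh-Krohn, M. B. Landstad and E. Størmer, Compact ergodic groups of automorphisms, *Ann. of Math.* **114** (1981), 75–86.

[K] P. Kasprzak, Rieffel deformation via crossed products, *J. Funct. Anal.* **257** (2009), 1288–1332.

[L] M. B. Landstad, Traces on noncommutative homogeneous spaces, *J. Funct. Anal.* **191** (2002), 211–223.

[LR] M. B. Landstad and I. Raeburn, Equivariant deformations of homogeneous spaces, *J. Funct. Anal.* **148** (1997), 480–507.

[Li] H. Li, Metric aspects of noncommutative homogeneous spaces, *J. Funct. Anal.* **257** (2009), 2325–2350.

[N] S. Neshveyev, Smooth crossed products of Rieffel's deformations, *Lett. Math. Phys.* **104** (2014), 361–371.

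[OPT] D. Olesen, G. K. Pedersen and M. Takesaki, Ergodic actions of compact abelian groups, *J. Operator Theory* **3** (1980), 237–269.

[Ra] M. S. Raghunathan, *Discrete subgroups of Lie groups*, Springer (1972).

[R1] M. A. Rieffel, Deformation quantization of Heisenberg manifolds, *Comm. Math. Phys.* **122** (1989), 531–562.

[R2] M. A. Rieffel, Deformation quantization for actions of $\mathbb R^d$, *Mem. Amer. Math. Soc.* **106** (1993), no. 506.

[R3] M. A. Rieffel, Metrics on states from actions of compact groups, *Doc. Math.* **3** (1998), 215–229.

[RS] M. A. Rieffel and A. Schwarz, Morita equivalence of multidimensional noncommutative tori, *Internat. J. Math.* **10** (1999), 289–299.

[Rø] M. Rørdam, The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras, *Internat. J. Math.* **15** (2004), 1065–1084.

[SWZ] G. Szabó, J. Wu and J. Zacharias, Rokhlin dimension for actions of residually finite groups, *Ergodic Theory Dynam. Systems* **39** (2019), 2248–2304.

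[T] M. Takesaki, Duality for crossed products and the structure of von Neumann algebras of type III, *Acta Math.* **131** (1973), 249–310.

[TWW] A. Tikuisis, S. White and W. Winter, Quasidiagonality of nuclear $C^*$-algebras, *Ann. of Math.* **185** (2017), 229–284.

[W] W. Winter, Nuclear dimension and $\mathcal Z$-stability of pure $C^*$-algebras, *Invent. Math.* **187** (2012), 259–342.
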